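\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf $\alpha'$ corrections of the general rotating dyonic\\[2mm] black hole of the Heterotic Superstring}

\vspace{0.8cm}
{\bf Abstract}
\end{center}
\begin{quotation}
{\small We obtain in closed form the first-order in $\alpha'$ correction to the entropy of the general non-extremal black hole of the Heterotic Superstring on $T^6$, which has mass, angular momentum, 28 electric and 28 magnetic charges. On these solutions the four-derivative Lagrangian is a perfect square plus a total derivative. The square has an elementary integral, and the total derivative depends only on the axidilaton at the two poles of the horizon. The known corrections of the dyonic Reissner-Nordstr\"om and Kerr-Sen black holes follow as special cases. We prove that the correction is positive for all charges whenever $|\Omega_H|\le\sqrt3\,\kappa$, and hence for every static black hole of the family. We also find the shift of the mass of all the static and slowly rotating extremal black holes of non-zero area. It is never positive, as the mild Weak Gravity Conjecture requires.}
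\end{quotation}

\tableofcontents

\section{Introduction}

String theory modifies black-hole thermodynamics in a calculable way. In the Heterotic Superstring effective theory (HST) the leading modification is of first order in $\alpha'$. It enters the comparison with microscopic entropies, and its sign at extremality tests the Weak Gravity Conjecture (WGC) \cite{WGC}.

In four dimensions this correction has been found one family at a time. Cano, Chimento, Linares, Ort\'in and Ram\'irez \cite{CCLOR} corrected a static Reissner-Nordstr\"om (RN) black hole whose single vector field has equal electric and magnetic charges $p$. With $r_\pm=M\pm\sqrt{M^2-p^2/2}$, their results for the entropy at fixed mass and charge and for the extremal mass are
\begin{equation}\label{source}
\Delta S=\frac{\pi\alpha'}{2}\left[1+\frac{r_-^2}{10\,r_+(r_+-r_-)}\right],\qquad
\Delta M_{\rm ext}=-\frac{\alpha'}{80M}\,.
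\end{equation}
Static Kaluza-Klein dyons were also studied in Refs.~\cite{KKcorr}. The static extremal 4-charge solutions were corrected in Ref.~\cite{CORZ}, where their mass shifts were shown to agree with the WGC, and the non-extremal ones with three independent charges in Ref.~\cite{Zatti}. Purely electric solutions can be generated from neutral ones with the $O(d,d)$ symmetry \cite{twocharge}, a method that has recently given the Kerr-Sen black hole at arbitrary spin \cite{HMPS,HPS}.

All of these belong to a single 58-parameter family of the zeroth-order theory \cite{CY,CC}, generated from the Kerr solution by a hidden $O(8,24)$ symmetry. The $\alpha'$ corrections break this symmetry \cite{EHS,PS}, so it cannot be used to generate the corrected family. As far as we know, the corrected thermodynamics for general charges has not been found, even without rotation.

Here we find it for the whole family. We use the relation between the entropy correction and the four-derivative action of the uncorrected solution \cite{RS,CLR}, together with the observation of Eloy, Hohm and Samtleben \cite{EHS} that in three dimensions this action can be written in terms of the hidden-symmetry current and one compensating vector (see also Ref.~\cite{BCP}). The new steps are to show that it becomes a perfect square on the entire Kerr orbit, and to evaluate the total derivatives, which do not drop out in the presence of a horizon.

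The zeroth-order solutions are described in Section~\ref{sec:bh}. We evaluate the four-derivative Lagrangian in Section~\ref{sec:corr} and the horizon terms in Section~\ref{sec:hor}. Section~\ref{sec:S} contains the main result, Eq.~(\ref{main}), with three independent checks and a study of its sign. The temperature and the extremal limits are treated in Section~\ref{sec:T}, and Section~\ref{sec:disc} is a discussion. The longer calculations are in the appendices. We use mostly plus signature, set $G_N^{(4)}=1$, and let the dilaton and axion vanish at infinity.

\section{The general rotating dyonic black hole}\label{sec:bh}

The magnetic and electric charges split into graviphoton charges $P_R,Q_R\in\mathbb R^6$ and matter charges $P_L,Q_L\in\mathbb R^{22}$. The tree-level action of the Abelian fields is $O(6,22;\mathbb R)$-invariant to all orders in $\alpha'$ \cite{HSZ}. We use this symmetry to bring the asymptotic moduli to the origin and to rotate $P_L,Q_L$ into the torus directions. The 10-dimensional gauge fields can then be set to zero without loss of generality.

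Stationary solutions of the zeroth-order theory are described by 3-dimensional gravity coupled to a $\sigma$-model \cite{sigma}. A point of its target is an orthogonal splitting $\mathbb R^{8,8}=L\oplus R$. Each summand carries a product $(\cdot,\cdot)$ with two positive and six negative directions, and the $O(8,8)$ metric is the difference of the two products. The current is a 1-form $\cP$ with values in the maps $R\to L$. Two constant vectors $v_1,v_2$ determine the 4-dimensional dilaton $\phi$, the axion $\chi$ and the 3-dimensional dilaton $\phi_3$:
\begin{equation}\label{gram}
(v_{iL},v_{jL})=e^{4\phi_3}\begin{pmatrix}1&\chi\\ \chi&|\tau|^2\end{pmatrix},\qquad \tau\equiv\chi+ie^{-2\phi}\,.
\end{equation}
This dictionary is derived in Appendix~\ref{app:conn}.

For $|a|<m$ we define
\begin{equation}
z=r+ia\cos\theta,\qquad \zeta=\frac mz,\qquad D=|z|^2-m^2,\qquad r_{\rm h}+ia=me^{i\psi},
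\end{equation}
with $r_{\rm h}=\sqrt{m^2-a^2}$. In the Kerr solution only one positive 2-plane of $L$ and one of $R$ move. Identify both with $\mathbb C$. If a constant vector has components $(\lambda,\rho)$ in these planes at infinity, then at any other point it has components
\begin{equation}\label{kerr}
\frac{(\lambda+\zeta\rho,\ \rho+\bar\zeta\lambda)}{\sqrt{1-|\zeta|^2}}\,,\qquad\text{and $\cP$ is multiplication by}\quad \wp=\frac{d\zeta}{1-|\zeta|^2}\,.
\end{equation}
The charged solutions are the images of Kerr under the hidden symmetry. They differ from it only in the position of the two planes relative to $v_1,v_2$, which is given by four complex numbers $\lambda_i,\rho_i$. It is useful to define
\begin{equation}
\sL_{ij}=m^2\re(\lambda_i\bar\lambda_j),\qquad
\sR_{ij}=m^2\re(\rho_i\bar\rho_j),\qquad
\sM_{ij}=m\re(\lambda_i\bar\rho_j)\,.
\end{equation}
At infinity $v_{1L},v_{2L}$ are orthonormal, and the complement of the moving plane is negative definite. Thus $\sL\ge m^2$, and likewise $\sR\ge m^2$. The NUT charge vanishes when $\sM$ is symmetric. The black holes are the solutions with $\sM$ symmetric and positive definite. We orient the planes so that
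\begin{equation}
d_L=\im(\lambda_2\bar\lambda_1),\qquad d_R=\im(\rho_2\bar\rho_1),\qquad
\varpi=\tfrac1{2i}(\lambda_2\bar\rho_1-\lambda_1\bar\rho_2)
\end{equation}
are all positive, which is possible because $\det\sM=m^2d_Ld_R$ and $2\varpi=m\,d_L\tr(\sL^{-1}\sM)$. Kerr itself has $\lambda=\rho=(1,i)$.

Eqs.~(\ref{gram}) and (\ref{kerr}) give $(v_{iL},v_{jL})=\Sigma_{ij}/D$, where
\begin{equation}\label{Sigmaij}
\Sigma_{ij}=\re\left[(z\lambda_i+m\rho_i)\overline{(z\lambda_j+m\rho_j)}\right]-\left(m^{-2}\sL_{ij}-\delta_{ij}\right)D\,.
\end{equation}
With $\Sigma\equiv\Sigma_{11}$ and $\cW^2\equiv\det\Sigma_{ij}$, the string-frame metric and the axidilaton are
\begin{equation}\label{metric}
\begin{aligned}
ds^2&=-\frac{D\Sigma}{\cW^2}(dt+\cA_\varphi d\varphi)^2+\Sigma\left[\frac{dr^2}{r^2-r_{\rm h}^2}+d\theta^2+\frac{r^2-r_{\rm h}^2}{D}\sin^2\theta\,d\varphi^2\right],\\
\tau&=(\Sigma_{12}+i\cW)/\Sigma\,,
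\end{aligned}
\end{equation}
with $\cA_\varphi$ determined by Eq.~(\ref{twist}). This is the family of Refs.~\cite{CY,CC} in different parameters. Its fields are analytic, in the coordinates and in $a$, on and outside the horizon $r=r_{\rm h}$. In particular $\Sigma$ and $\cW$ are positive there, since $\Sigma_{ij}=r^2\delta_{ij}+2r\sM_{ij}+\Sigma_{ij}|_{r=0}$ and the last matrix is non-negative because $D<0$ at $r=0$.

At infinity $\cP\sim-\mathcal Q\,dr/r^2$. The torus components of $\mathcal Q^Tv_{iL}$ are the charges $(P_R,Q_R)$, and those of $\mathcal Qv_{iR}$ are $(P_L,Q_L)$. Let $\Gamma_R$ and $\Gamma_L$ be the Gram matrices of these two pairs. Then
\begin{equation}\label{charges}
M=\tfrac12\tr\sM,\qquad J=ma\varpi,\qquad \Gamma_R=\sM^2-\sL,\qquad\Gamma_L=\sM^2-\sR\,.
\end{equation}
Since $\sR=m^2\sM\sL^{-1}\sM$, the parameters fill the connected set $m^2\le\sL\le\sM^2$. There are eight of them, $(m,a,\sL,\sM)$, corresponding to $M$, $J$ and the six $O(6)\times O(22)$ invariants of the 56 charges.

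At the north ($+$) and south ($-$) poles of the horizon $D=0$ and $z=me^{\pm i\psi}$, so that
\begin{equation}\label{taupm}
\tau_\pm=\frac{e^{\pm i\psi}\lambda_2+\rho_2}{e^{\pm i\psi}\lambda_1+\rho_1}\,,\qquad
\cW_{\rm h}=m^2(d_L+d_R+2\varpi\cos\psi)\,.
\end{equation}
The zeroth-order entropy, surface gravity and angular velocity are
\begin{equation}\label{thermo0}
S^{(0)}=\pi\cW_{\rm h},\qquad \kappa=2\pi T=\frac{r_{\rm h}}{\cW_{\rm h}},\qquad \Omega_H=\frac a{\cW_{\rm h}}=\kappa\tan\psi\,.
\end{equation}

\section{$\alpha'$ corrections}\label{sec:corr}

We use the following result of Refs.~\cite{RS,CLR}. Suppose that a covariant, gauge-invariant and rapidly decaying 4-form $\mathbf L_1$ is added to the Lagrangian. To first order, the entropy at fixed mass, angular momentum, charges and asymptotic moduli changes by
\begin{equation}\label{RSformula}
\Delta S=\int\mathbf L_1\,,
\end{equation}
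where the integral is evaluated on the uncorrected solution, over $r\ge r_{\rm h}$ and a time interval $\beta=1/T$.

The Chern-Simons term of the HST is not of this form. In Appendix~\ref{app:action} we show that, once the 4-dimensional Kalb-Ramond field is traded for the axion, the correction becomes
\begin{equation}\label{L1}
\mathbf L_1=\frac{\alpha'}{128\pi}\left\{e^{-2\phi}\left[\langle R_{MN},R^{MN}\rangle+\tfrac13H^{MNP}X_{MNP}(\Omega_{(-)},\Omega^{(4)})\right]{\rm vol}_4-2\chi\langle F^{(4)}\wedge F^{(4)}\rangle\right\},
\end{equation}
which is. Here $R$ is the curvature of the torsionful spin connection $\Omega_{(-)}$ and $\langle A,B\rangle=A^{AB}B_{AB}$. The connection $\Omega^{(4)}$, with curvature $F^{(4)}$, is obtained by removing from $\Omega_{(-)}$ its 1-form components along $T^6$. The 3-form $X$ is the gauge-invariant transgression form of Eq.~(\ref{transgression}).

We want to reduce along $t$ as well, and this reduction is singular where $D=0$. The integral (\ref{RSformula}) is analytic in $a$ for $|a|<m$ at fixed $m,\lambda_i,\rho_i$. It is therefore enough to compute it for small imaginary $a\neq0$, on the (complex) Euclidean section. There $D>0$ everywhere except at the two poles of the horizon, which are isolated fixed points of $\partial_t$, or ``nuts'' \cite{GH}.

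Away from the poles we can also remove the component of $\Omega^{(4)}$ along $\eta=dt+\cA_\varphi d\varphi$, defining $\Omega^{(3)}=\Omega^{(4)}-\mu\,\eta$ with $\mu=\iota_{\partial_t}\Omega^{(4)}$. This connection is 3-dimensional, so $\langle F^{(4)}\wedge F^{(4)}\rangle=dX'$ with
\begin{equation}\label{Xprime}
X'\equiv X(\Omega^{(4)},\Omega^{(3)})=2\eta\wedge\langle\mu,F^{(4)}\rangle-\langle\mu,\mu\rangle\,\eta\wedge d\eta\,.
\end{equation}
We integrate the axion term by parts and use the duality relation (\ref{dual}). The result is
\begin{equation}\label{L1b}
\begin{aligned}
\mathbf L_1&=\frac{\alpha'}{128\pi}\left\{e^{-2\phi}\,\ell\;{\rm vol}_4-2\,d(\chi X')+d\Xi\right\},\\
\ell&\equiv\langle R_{MN},R^{MN}\rangle+\tfrac13H^{MNP}X_{MNP}(\Omega_{(-)},\Omega^{(3)})\,.
\end{aligned}
\end{equation}
The term $d\Xi$ appears because transgression forms are additive only up to an exact form. The 3-form $\Xi$ is linear in $\eta$ with smooth coefficients, and it will not contribute.

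Let $\Div V=e^{2\phi_3}\nabla_\mu(e^{-2\phi_3}V^\mu)$. For 3-dimensional tensors we define
\begin{equation}
\{A,B\}=A_{\mu\nu}B^{\mu\nu}+A_{\mu\nu}B^{\nu\mu}-A^\mu{}_\mu B^\nu{}_\nu\,,
\end{equation}
with indices contracted in the string frame. We split $L$ into the direction of $v_{1L}$ and its complement, labelled by $\bar a$, and write
\begin{equation}\label{blocks}
\cP_\mu\cP_\nu^T=\begin{pmatrix}n_{\mu\nu}&y_{\bar b\,\nu\mu}\\ -y^{\bar a}_{\mu\nu}&N^{\bar a}{}_{\bar b\,\mu\nu}\end{pmatrix},\qquad N\equiv N^{\bar a}{}_{\bar a}\,.
\end{equation}
In Appendix~\ref{app:red} we prove that every solution of the 3-dimensional theory satisfies
\begin{equation}\label{quartic}
\ell=\{N,N\}+2\{N^{\bar a\bar b},N_{\bar a\bar b}\}-2\{N,n\}+4\{y^{\bar a},y_{\bar a}\}-\{n,n\}+\Div V\,,
\end{equation}
with $V$ given in Eq.~(\ref{V}). This is an on-shell version of the 3-dimensional action of Ref.~\cite{EHS}. We derive it again because we need $V$.

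Now take the solutions (\ref{kerr}). Only the part of Eq.~(\ref{blocks}) symmetric in $\mu\nu$ enters Eq.~(\ref{quartic}), and that part is $\re(\wp_\mu\bar\wp_\nu)\,\Pi$, where $\Pi$ projects on the moving plane of $L$. Call $\xi$, $\pi^{\bar a}$ and $\Pi'$ the blocks of $\Pi$ that correspond to $n$, $y^{\bar a}$ and $N^{\bar a}{}_{\bar b}$. From $\Pi^2=\Pi$ and $\tr\Pi=2$,
\begin{equation}
\tr\Pi'=2-\xi,\qquad \pi^{\bar a}\pi_{\bar a}=\xi^2-\xi,\qquad\tr\Pi'^2=2-2\xi+\xi^2\,.
\end{equation}
The five brackets are all multiples of $\{\re\wp\bar\wp,\re\wp\bar\wp\}=|\wp\cdot\wp|^2$, and their coefficients add up to a square:
\begin{equation}
(2-\xi)^2+2(2-2\xi+\xi^2)-2\xi(2-\xi)+4(\xi^2-\xi)-\xi^2=8(\xi-1)^2\,.
\end{equation}
By Eq.~(\ref{Sigmaij}), $\xi=|z\lambda_1+m\rho_1|^2/\Sigma=1+(|\lambda_1|^2-1)D/\Sigma$. In the metric (\ref{metric}) we have $dz\cdot dz=D/\Sigma$, and so $|\wp\cdot\wp|^2=m^4/(D\Sigma)^2$. The powers of $D$ cancel and we are left with
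\begin{equation}\label{square}
\ell=\frac{8C^2}{\Sigma^4}+\Div V\,,\qquad C\equiv m^2\left(|\lambda_1|^2-1\right)\,.
\end{equation}
The integration measure is $e^{-2\phi}{\rm vol}_4=\Sigma\sin\theta\,dt\wedge dr\wedge d\theta\wedge d\varphi$.

\section{Horizon contributions}\label{sec:hor}

The total derivatives in Eqs.~(\ref{L1b}) and (\ref{square}) give nothing at infinity, where the currents decay faster than $r^{-2}$. Away from the poles they give nothing on the axis or on the horizon either, since these have codimension two and the currents are smooth on them. Only the fluxes through small 3-spheres of radius $\varrho$ around the poles remain. In a smooth orthonormal frame $\eta=\mathcal O(\varrho^{-1})$, so $\Xi$ and the first term of $X'$ have no flux as $\varrho\to0$.

Consider $V$ first. The curvature $R$ is bounded, so the first term of Eq.~(\ref{V}) is $\mathcal O(\varrho^{-1})$. The other terms are either cubic in the components of $\cP$, or bilinear in these components and their first derivatives. The 4-dimensional field strengths and scalar gradients are smooth at the pole. Hence the components of $\cP$ are those of flat $\mathbb R^4\times T^6$ reduced along the same rotation, which are of order $\varrho^{-1}$, plus bounded terms with derivatives of order $\varrho^{-1}$. It follows that $V=V_{\rm flat}+\mathcal O(\varrho^{-2})$, with $V_{\rm flat}$ homogeneous of degree $-3$.

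The current $V$ depends neither on the normalization of the Killing vector nor on the orientation. Each pole therefore contributes $e^{-2\phi_\pm}\mathcal F$, where $\mathcal F$ is a universal function of $\Omega_H^2/\kappa^2$. We can read off $\mathcal F$ from the Kerr solution with the same $a/m$. It has $H=\phi=C=0$, and $\ell$ is its Gauss-Bonnet density, whose integral is $32\pi^2$ times the Euler number, 2. Thus $\mathcal F=32\pi^2$ and
\begin{equation}\label{nut1}
\int e^{-2\phi}\Div V\,{\rm vol}_4=32\pi^2\left(e^{-2\phi_+}+e^{-2\phi_-}\right).
\end{equation}
As a check, reducing $\mathbb R^4$ along the Hopf fibres gives $P=u=w=-\sigma=d\varrho/\varrho$ in the notation of Appendix~\ref{app:conn}. Eq.~(\ref{V}) then yields $V=-16\varrho^{-3}\partial_\varrho$, whose inward flux is $32\pi^2$.

The axion term is a residue of the kind computed by Bott \cite{Bott}. At a pole $\mu$ is the gradient of the Killing vector that vanishes there. It generates a boost at rate $\kappa$ and a rotation at rate $\Omega_H$, so $\langle\mu,\mu\rangle=2(\Omega_H^2-\kappa^2)$. The singular part of $\chi X'$ is
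\begin{equation}
dt\wedge\gamma\wedge d\varphi\,,\qquad\gamma=2(\kappa^2-\Omega_H^2)\,\chi_\pm\,d\cA_\varphi\,.
\end{equation}
By Stokes' theorem $\int d(\chi X')=-2\pi\beta\oint\gamma$, where the boundary of the $(r,\theta)$ strip is oriented by $dr\wedge d\theta$. This boundary passes from the horizon to the axis at the north pole, and from the axis to the horizon at the south pole. Since $\cA_\varphi=-1/\Omega_H$ on the horizon and $\cA_\varphi=0$ on the axis,
\begin{equation}\label{nut2}
-2\int d(\chi X')=16\pi^2\,\frac{\kappa^2-\Omega_H^2}{\kappa\,\Omega_H}\,(\chi_+-\chi_-)=32\pi^2\cot2\psi\;(\chi_+-\chi_-)\,.
\end{equation}

\section{Entropy}\label{sec:S}

Adding Eqs.~(\ref{square}), (\ref{nut1}) and (\ref{nut2}), and continuing back to real $a$, we obtain our main result. \emph{For every black hole of Section~\ref{sec:bh}, the first-order correction to the entropy at fixed mass, angular momentum and asymptotic charges is}
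\begin{equation}\label{main}
\boxed{\;\Delta S=\frac{\pi\alpha'}4\Big[\im(\tau_++\tau_-)+\cot2\psi\,\re(\tau_+-\tau_-)\Big]+\frac{\alpha'C^2}{4T}\,\mathcal J\;}
\end{equation}
\emph{where $\tau_\pm$, $T$ and $C$ are given in Eqs.~(\ref{taupm}), (\ref{thermo0}) and (\ref{square}), and}
\begin{equation}
\mathcal J=\frac12\int_0^\pi\sin\theta\,d\theta\int_{r_{\rm h}}^\infty\frac{dr}{\Sigma^3}>0\,.
\end{equation}
The static case is the limit $\psi\to0$, which is finite.

The integral is elementary. Define
\begin{equation}
x+iy=z+m\bar\lambda_1\rho_1\,,\qquad \delta=m^2(|\lambda_1|^2-1)(|\rho_1|^2-1)\,.
\end{equation}
Then $\Sigma=x^2+y^2-\delta$, and the domain is $x\ge x_{\rm h}=r_{\rm h}+\sM_{11}$, with $y$ between $y_\pm=m\im(\bar\lambda_1\rho_1)\pm a$. Using $2\Sigma^{-3}=\partial_\delta\Sigma^{-2}$ and $\partial_x(x/\Sigma)+\partial_y(y/\Sigma)=-2\delta/\Sigma^2$, we find
\begin{equation}\label{Jclosed}
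\mathcal J=\frac1{8a}\frac{\partial}{\partial\delta}\left\{\frac1\delta\left[\int_{y_-}^{y_+}\frac{x_{\rm h}\,dy}{y^2+x_{\rm h}^2-\delta}-\int_{x_{\rm h}}^\infty\frac{y_+\,dx}{x^2+y_+^2-\delta}+\int_{x_{\rm h}}^\infty\frac{y_-\,dx}{x^2+y_-^2-\delta}\right]\right\}.
\end{equation}
The derivative is taken at fixed $x_{\rm h}$ and $y_\pm$, and each integral is an arctangent or a logarithm.

\subsection{Comparison with known results}

None of the following results was used in deriving Eq.~(\ref{main}).

\paragraph{The dyonic RN black hole.} With $r_\pm=M\pm m$ and $r_+r_-=p^2/2$, the solution of Ref.~\cite{CCLOR} has $a=0$ and
\begin{equation}\label{RNpar}
\lambda_1=\bar\rho_1=\frac{r_++ir_-}{2m}\,,\qquad\lambda_2=i\rho_1\,,\qquad\rho_2=i\lambda_1\,.
\end{equation}
Indeed, $\sM_{ij}=M\delta_{ij}$ and $\Gamma_{L,R}=\frac{p^2}4\left(\begin{smallmatrix}1&\pm1\\ \pm1&1\end{smallmatrix}\right)$. For these parameters $\tau_\pm$ are imaginary for all $\psi$ and tend to $i$. Moreover $C=r_+r_-/2$, $\Sigma=(r+M)^2$, $\mathcal J=1/(5r_+^5)$ and $T=(r_+-r_-)/(4\pi r_+^2)$. Eq.~(\ref{main}) becomes the first of Eqs.~(\ref{source}), which was obtained by solving the corrected field equations.

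\paragraph{The Kerr-Sen black hole.} The rotating 4-charge solution, with momentum and winding parameters $\delta_{1,2}$ and Kaluza-Klein monopole and 5-brane parameters $\delta_{3,4}$, has
\begin{equation}
\lambda=\big(\cosh(\delta_3-\delta_4),\,i\cosh(\delta_1-\delta_2)\big),\qquad
\rho=\big(\cosh(\delta_3+\delta_4),\,i\cosh(\delta_1+\delta_2)\big).
\end{equation}
With $c_I=\cosh\delta_I$, $s_I=\sinh\delta_I$ and $\nu=\tan(\psi/2)$,
\begin{equation}\label{fourcharge}
\tau_\pm=i\,\frac{c_1c_2\mp i\nu s_1s_2}{c_3c_4\mp i\nu s_3s_4}\,,\qquad C=m^2\sinh^2(\delta_3-\delta_4)\,.
\end{equation}
Kerr-Sen has $\delta_3=\delta_4=0$ and $\delta_2=\pm\delta_1$. Since $\cot2\psi=(1-6\nu^2+\nu^4)/[4\nu(1-\nu^2)]$,
\begin{equation}\label{KS}
\Delta S=\frac{\pi\alpha'}2+\frac{\pi\alpha's_1^2}{8(1-\nu^2)}\times
\begin{cases}5-10\nu^2+\nu^4\,,&\delta_2=\delta_1\,,\\ (1+\nu^2)(3-\nu^2)\,,&\delta_2=-\delta_1\,.\end{cases}
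\end{equation}
These are the two results in Eq.~(3.16) of Ref.~\cite{HPS}, at arbitrary spin.

\paragraph{The Cardy formula.} In Eq.~(\ref{fourcharge}) let $m\to0$ with $\delta_1$, $\psi$ and $mc_{2,3,4}^2$ fixed and $\delta_{2,3,4}>0$. The term in $C$ is then negligible. With $t_1=\tanh\delta_1$, the zeroth-order entropy is the sum of
\begin{equation}
S_L=2\pi m^2c_1c_2c_3c_4(1+t_1)\,,\qquad S_R=2\pi m^2c_1c_2c_3c_4(1-t_1)\cos\psi\,,
\end{equation}
and $2\pi J=S_R\tan\psi$. Eq.~(\ref{main}) gives
\begin{equation}
\Delta S=\frac{\pi\alpha'}8\frac{c_1c_2}{c_3c_4}\left[2(1+t_1)+\frac{1-t_1}{\cos\psi}\right]=\frac{2S_L}k+\frac{S_R^2+4\pi^2J^2}{k\,S_R}\,,
\end{equation}
where $k=16m^2c_3^2c_4^2/\alpha'$ is the product of the numbers of monopoles and 5-branes. This is the $1/k$ term of $S=2\pi\sqrt{c_Lh_L/6}+2\pi\sqrt{c_Rh_R/6-J^2}$ with the known central charges $c_L\propto k+4$ and $c_R\propto k+2$ \cite{CFT,SS}.

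\subsection{The sign of the correction}

Eq.~(\ref{taupm}) and the identity $|\lambda_2\rho_1-\lambda_1\rho_2|^2=4(\varpi^2-d_Ld_R)$ give
\begin{equation}
\frac{|\tau_+-\tau_-|}{2\sqrt{\im\tau_+\im\tau_-}}=\epsilon\,|\tan\psi|\,,\qquad
\epsilon\equiv\frac{2\cos\psi\sqrt{\varpi^2-d_Ld_R}}{d_L+d_R+2\varpi\cos\psi}<1\,.
\end{equation}
Bounding the geometric mean by the arithmetic mean,
\begin{equation}\label{bound}
\left|\cot2\psi\,\re(\tau_+-\tau_-)\right|\le\tfrac\epsilon2\left|1-\tan^2\psi\right|\,\im(\tau_++\tau_-)\,.
\end{equation}
The last term of Eq.~(\ref{main}) is non-negative, and $\tan\psi=\Omega_H/\kappa$. We conclude that, for arbitrary charges,
\begin{equation}\label{positivity}
|\Omega_H|\le\sqrt3\,\kappa\quad\Longrightarrow\quad\Delta S>0\,.
\end{equation}
For static black holes the same inequality gives $\Delta S>\frac{\pi\alpha'}4e^{-2\phi_{\rm h}}$. Some restriction on the rotation is necessary, because the first case of Eq.~(\ref{KS}) is negative for $\nu$ close to 1.

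\section{Temperature and extremality}\label{sec:T}

The rest of the thermodynamics follows from Eq.~(\ref{main}) and the first law. At fixed $M$, $J$ and charges,
\begin{equation}
\Delta T=-T^2\,\frac{\partial\Delta S}{\partial M}\,.
\end{equation}
For the RN solution this gives $\Delta T=\alpha'(M+3m)(M-m)^2/[160\pi m(M+m)^5]$, which is the value computed from the surface gravity in Ref.~\cite{CCLOR}.

At fixed entropy the mass changes by $-T\Delta S$, and the shift $\Delta M_{\rm ext}$ of the extremal mass is the limit of this quantity as $T\to0$ \cite{CLR,GP}. There are two ways of taking the limit with non-zero area.

In the fast-rotating limit $|a|\to m$ at fixed $m$, and we find at once
\begin{equation}\label{fast}
\Delta M_{\rm ext}=\frac{\alpha'}{16}\,\Omega_H(\chi_+-\chi_-)-\frac{\alpha'}4C^2\mathcal J\,.
\end{equation}
Only the axion term can raise the mass.

In the static or slowly rotating limit $m\to0$ with $j=a/m\in(-1,1)$ fixed, while $\sL$, $\sR$ and $\sM$ converge and the area tends to a non-zero value. At the poles $\Sigma_{ij}\le2(\sL+\sR)_{ij}$ as matrices, so a non-zero area forces $\sL+\sR$ to be positive definite. Using $[m^2\im(\bar\lambda_1\rho_1)]^2=\sL_{11}\sR_{11}-m^2\sM_{11}^2$ we obtain, up to $\theta\to\pi-\theta$,
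\begin{equation}
\Sigma\;\longrightarrow\;\Sigma_{\rm ext}=r^2+2\sM_{11}r+\sL_{11}+\sR_{11}+2j\sqrt{\sL_{11}\sR_{11}}\cos\theta\,.
\end{equation}
This is bounded below by $(1-|j|)(\sL_{11}+\sR_{11})>0$. Hence $\im\tau_\pm=\cW_{\rm h}/\Sigma$ stays finite, and by Eq.~(\ref{bound}) so does the square bracket of Eq.~(\ref{main}). The bracket drops out of $T\Delta S$, while $C\to\sL_{11}$. Therefore
\begin{equation}\label{slow}
\boxed{\;\Delta M_{\rm ext}=-\frac{\alpha'}8\,\sL_{11}^2\int_0^\pi\sin\theta\,d\theta\int_0^\infty\frac{dr}{\Sigma_{\rm ext}^3}\;\le\;0\;}
\end{equation}
for all charges and moduli. The shift vanishes if and only if $\sL_{11}=0$. This includes the supersymmetric black holes, because by Eq.~(\ref{charges}) the BPS bound $2M\ge\tr\sqrt{\Gamma_R}$ is saturated exactly when $\sL=0$. Since $\sL_{11}-\sR_{11}=P_L^2-P_R^2$ and $\sL_{11}+\sR_{11}>0$, the shift is strictly negative whenever $P_L^2\ge P_R^2$.

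At zeroth order the mass of these black holes does not depend on $j$. When $\sL_{11}\sR_{11}\ne0$ the correction removes this degeneracy. The integral in Eq.~(\ref{slow}) is then an even, strictly convex function of $j$, so the corrected mass decreases as $|J|$ grows.

As an example, take the parameters (\ref{RNpar}) with $a\neq0$. They describe the rotating version of the black hole of Ref.~\cite{CCLOR}, which is T-dual to the Rasheed-Larsen solution \cite{RL} with equal charges. In the limit $\sL_{11}=\sR_{11}=M^2/2$ and $j=2J/M^2$. For $0<j<1$, Eq.~(\ref{slow}) gives
\begin{equation}
\Delta M_{\rm ext}=-\frac{\alpha'}{64Mj^2}\left[\frac1{1-j^2}-\frac{\operatorname{artanh}\sqrt j+\arctan\sqrt j}{2\sqrt j}\right]
=-\frac{\alpha'}{80M}\left(1+\frac{10}9j^2+\dots\right),
\end{equation}
which extends the second of Eqs.~(\ref{source}).

\section{Discussion}\label{sec:disc}

Eq.~(\ref{main}) determines the first-order thermodynamics of the general asymptotically flat black hole of the HST on $T^6$. The hidden symmetry is broken at this order, but the four-derivative Lagrangian feels the breaking only through the direction of $v_{1L}$. On the Kerr orbit this leaves a single function $\xi$, and that is why the integral can be done.

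The agreement with the mild WGC found in Refs.~\cite{CCLOR,CORZ} for particular charges now holds for all the static extremal black holes of the family with non-zero area. It has the same origin in every case: the only part of the on-shell action that survives in the extremal mass is a square. The formula also bears on the observation of Ref.~\cite{CCLOR} that $\Delta S>0$ does not imply $\Delta M_{\rm ext}<0$. For a static black hole the pole terms are strictly positive and never shift the extremal mass. When $C=0$ they are the entire correction.

Our method gives the thermodynamics but not the corrected fields. Eqs.~(\ref{fast}) and (\ref{slow}) are zero-temperature limits of tree-level, first-order expressions. They do not establish that the corrected extremal horizons are regular, and in the examples of Refs.~\cite{CCLOR,HPS} the scalars diverge logarithmically there. It would be interesting to find for which charges this happens, and whether the action at order $\alpha'^2$ simplifies in a similar way on the Kerr orbit.

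\appendix

\section{The effective action to $\mathcal O(\alpha')$}\label{app:action}

Without Yang-Mills fields, the Lagrangian and Bianchi identity of Ref.~\cite{BdR} are, in our conventions,
\begin{equation}
e^{-2\hat\phi}\left[\hat R+4(\partial\hat\phi)^2-\tfrac1{12}H^2+\tfrac{\alpha'}8\langle R_{MN},R^{MN}\rangle\right],\qquad dH=-\tfrac{\alpha'}4\langle R\wedge R\rangle\,.
\end{equation}
Here $\hat R$ is the Ricci scalar, $de^A+\omega^A{}_B\wedge e^B=0$, $\Omega_{(-)AB}=\omega_{AB}-\frac12H_{CAB}e^C$ and $R=d\Omega_{(-)}+\Omega_{(-)}\wedge\Omega_{(-)}$. By the lemma of Ref.~\cite{BdR}, the variation of the action with respect to $\Omega_{(-)}$ vanishes on zeroth-order solutions:
\begin{equation}\label{lemma}
e^{2\hat\phi}D_M\left(e^{-2\hat\phi}R^{MN}\right)=\tfrac12H^{NPQ}R_{PQ}\,.
\end{equation}
In this equation $D$ acts with $\Omega_{(-)}$ on the Lorentz-algebra indices and with the Levi-Civita connection on the form indices.

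Given two connections, let $K=\Omega_1-\Omega_0$ and let $F_s$ be the curvature of $\Omega_0+sK$. Their transgression form is
\begin{equation}\label{transgression}
X(\Omega_1,\Omega_0)=2\int_0^1ds\,\langle K\wedge F_s\rangle\,,\qquad dX=\langle F_1\wedge F_1\rangle-\langle F_0\wedge F_0\rangle\,.
\end{equation}
For three connections, $X(\Omega_2,\Omega_0)-X(\Omega_2,\Omega_1)-X(\Omega_1,\Omega_0)$ equals $d\langle(\Omega_2-\Omega_1)\wedge(\Omega_1-\Omega_0)\rangle$ up to a sign. Together with the Kalb-Ramond equation, this produces the term $d\Xi$ of Eq.~(\ref{L1b}).

In an invariant frame, the contraction of $\Omega_{(-)}$ with a Killing vector is a smooth Lorentz tensor. The torus acts freely, so $\Omega^{(4)}$ is a smooth connection over the 4-dimensional spacetime. We define the gauge-invariant 3-form
\begin{equation}
H'=H+\tfrac{\alpha'}4X(\Omega_{(-)},\Omega^{(4)})\,,\qquad dH'=-\tfrac{\alpha'}4\langle F^{(4)}\wedge F^{(4)}\rangle\,.
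\end{equation}
The difference $H'-H$ decays too fast to affect the asymptotic charges. The right-hand side of the new Bianchi identity is purely 4-dimensional. The components of $H'$ with legs along the torus therefore obey the uncorrected Bianchi identities and define the usual scalars and Abelian vectors \cite{MS}. Substituting $H'$ in $-\frac1{12}H^2$ gives the second term of Eq.~(\ref{L1}).

Only the Bianchi identity of the 4-dimensional 3-form is corrected. We impose it with the Lagrange multiplier $-\chi/16\pi$, which gives the last term of Eq.~(\ref{L1}). A similar dualization was used in Ref.~\cite{SS}. To first order we may eliminate the 3-form with its zeroth-order equation, which states that
\begin{equation}\label{dual}
\tfrac16e^{-2\phi}H^{MNP}Y_{MNP}\,{\rm vol}_4=d\chi\wedge Y
\end{equation}
for every 4-dimensional 3-form $Y$.

\section{Connections and curvatures}\label{app:conn}

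Let $y^I$ stand for $t$ and the six torus coordinates. We write
\begin{equation}
\begin{aligned}
d\hat s^2&=g_{\mu\nu}dx^\mu dx^\nu+\eta_{ab}e^ae^b\,,\qquad e^a=E^a{}_I(dy^I+\cA^I)\,,\\
H&=h_a\wedge e^a+\tfrac12\mathsf b_{ab}\wedge e^a\wedge e^b\,,\qquad e^{-2\phi_3}=e^{-2\hat\phi}\det E\,.
\end{aligned}
\end{equation}
The components $H_{abc}$ and $H_{\mu\nu\rho}$ vanish, since there is no flux on the torus and the fields, including $\chi$, are stationary. Let $f^a=E^a{}_Id\cA^I$, and let $\mathsf s$ and $\mathsf q$ be the symmetric and antisymmetric parts of $dE\,E^{-1}$. With the orientation $(r,\theta,\varphi)$ we define the 1-forms
\begin{equation}
\sigma=2d\phi_3,\qquad u_a=\tfrac12\star(f+h)_a,\qquad w_{\bar a}=\tfrac12\star(f-h)_a,\qquad P_{\bar ab}=\mathsf s_{ab}+\tfrac12\mathsf b_{ab}\,.
\end{equation}
The derivative $\cD$ acts with $-\mathsf q-\frac12\mathsf b$ on barred indices and with $-\mathsf q+\frac12\mathsf b$ on unbarred ones. Both kinds are contracted with $\eta_{ab}$. We need the tensors
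\begin{equation}
Z^{\bar a\bar b}_{\mu\nu}=P^{\bar ac}_\mu P^{\bar b}_{\nu\,c}\,,\qquad
Y^{\bar a}_{\mu\nu}=P^{\bar ac}_\mu u_{c\,\nu}\,,\qquad
U_{\mu\nu}=u^c_\mu u_{c\,\nu}\,,\qquad
W^{\bar a\bar b}_{\mu\nu}=w^{\bar a}_\mu w^{\bar b}_\nu\,.
\end{equation}
We write $Z$ and $W$ for the traces over $\bar a\bar b$, $[A]=A^\mu{}_\mu$, $A\cdot B=A_{\mu\nu}B^{\mu\nu}$, and $A^T_{\mu\nu}=A_{\nu\mu}$. A suppressed barred index on $Y$, $y$ or $w$ is contracted with the other one in the same term.

The zeroth-order Bianchi identities and field equations \cite{MS} are
\begin{equation}\label{eoms}
\begin{aligned}
\cD\wedge P&=0\,,&\Div P_{\bar ab}&=2w_{\bar a}\cdot u_b\,,\\
\cD\wedge w_{\bar a}&=\sigma\wedge w_{\bar a}-P_{\bar ab}\wedge u^b\,,&\cD\cdot w_{\bar a}&=P_{\bar ab}\cdot u^b\,,\\
\cD\wedge u_b&=\sigma\wedge u_b-P_{\bar ab}\wedge w^{\bar a}\,,&\cD\cdot u_b&=P_{\bar ab}\cdot w^{\bar a}\,,\\
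\mathcal R\equiv{\rm Ric}+\nabla\sigma&=Z-U-W+[U+W]\,g\,,\quad&\Div\sigma&=-[U+W]\,,
\end{aligned}
\end{equation}
and the curvature of $\cD$ on barred indices is $-P_{\bar ac}\wedge P_{\bar b}{}^c$.

The torsionful connection is $\Omega_{(-)}=\Omega^{(3)}+\Phi_be^b$, with
\begin{equation}
\begin{aligned}
\Omega^{(3)}_{\mu\nu}&=\omega_{\mu\nu}\,,&\Omega^{(3)}_{\bar a\mu}&=\epsilon_{\mu\nu\gamma}w_{\bar a}^\gamma e^\nu\,,&\Omega^{(3)}_{\bar a\bar b}&=-\mathsf q_{ab}-\tfrac12\mathsf b_{ab}\,,\\
(\Phi_b)_{\mu\nu}&=-\epsilon_{\mu\nu\gamma}u_b^\gamma\,,&(\Phi_b)_{\bar a\mu}&=P_{\mu\,\bar ab}\,,&(\Phi_b)_{\bar a\bar c}&=0\,.
\end{aligned}
\end{equation}
In three dimensions the Riemann tensor is determined by the Ricci tensor. Using Eqs.~(\ref{eoms}), the curvature of $\Omega^{(3)}$ is
\begin{equation}\label{curv}
\begin{aligned}
(\star F^{(3)}_{\mu\nu})_\gamma&=\epsilon_{\mu\nu}{}^{\delta}(\mathcal G+U)_{\gamma\delta}\,,\\
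(\star F^{(3)}_{\bar a\mu})_\gamma&=\cD_\mu w_{\bar a\gamma}-g_{\mu\gamma}[Y_{\bar a}]\,,\\
F^{(3)}_{\bar a\bar b}&=-P_{\bar ac}\wedge P_{\bar b}{}^c-w_{\bar a}\wedge w_{\bar b}\,,
\end{aligned}
\end{equation}
where $\mathcal G=\nabla\sigma-Z+\frac12\Theta g$ and $\Theta=[Z]-\nabla\cdot\sigma=[Z+U+W]-\sigma^2$.

The $\sigma$-model current is
\begin{equation}
\cP=\begin{pmatrix}\sigma&u_b\\-w^{\bar a}&P^{\bar a}{}_b\end{pmatrix},\qquad
\cP^T=\begin{pmatrix}\sigma&w_{\bar a}\\-u^b&P_{\bar a}{}^b\end{pmatrix},
\end{equation}
so the blocks of Eq.~(\ref{blocks}) are
\begin{equation}\label{blocks2}
n_{\mu\nu}=\sigma_\mu\sigma_\nu-U_{\mu\nu}\,,\qquad y^{\bar a}_{\mu\nu}=Y^{\bar a}_{\mu\nu}+w^{\bar a}_\mu\sigma_\nu\,,\qquad N^{\bar a\bar b}=Z^{\bar a\bar b}-W^{\bar a\bar b}\,.
\end{equation}
A constant vector of $\mathbb R^{8,8}$ has components $v_L=(l_*,l^{\bar a})$ and $v_R=(k_*,k^b)$, with $(v_L,v_L)=l_*^2-l^{\bar a}l_{\bar a}$. They solve the linear system
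\begin{equation}
\begin{pmatrix}dl_*-w_{\bar a}l^{\bar a}\\ \cD l-w\,l_*\end{pmatrix}=\cP v_R\,,\qquad
\begin{pmatrix}dk_*-u_bk^b\\ \cD k-u\,k_*\end{pmatrix}=\cP^Tv_L\,,
\end{equation}
which is integrable on shell. Let $\mathsf t_a=(E^{-1})^t{}_a$. Eq.~(\ref{dual}) reads $d\chi=e^{-2\phi_3}(w-u)^a\mathsf t_a$, and substitution shows that
\begin{equation}
v_{1L}=v_{1R}=(e^{2\phi_3},0)\,,\qquad v_{2L}=(\chi e^{2\phi_3},\mathsf t)\,,\qquad v_{2R}=(\chi e^{2\phi_3},-\mathsf t)
\end{equation}
are two solutions. Since $\mathsf t^a\mathsf t_a=-e^{4\phi_3-4\phi}$, they give Eq.~(\ref{gram}). They also give
\begin{equation}\label{twist}
e^{2\phi_3}\star d\cA^t=(v_{2L},\cP v_{1R})-(v_{1L},\cP v_{2R})\,.
\end{equation}
On the solutions (\ref{kerr}) the right-hand side tends to $2\im(\bar\varpi\,d\zeta)$ at infinity. The NUT charge thus vanishes when $\varpi$ is real, that is, when $\sM$ is symmetric. In that case $\cA^t=\cA_\varphi d\varphi$ with $\cA_\varphi\sim2ma\varpi\sin^2\theta/r$, which gives $J=ma\varpi$.

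\section{Reduction of the on-shell Lagrangian}\label{app:red}

In this appendix we prove Eq.~(\ref{quartic}). Put $K=\Phi_be^b$, and let $\ell(s)$ be $\ell$ with $\Omega_{(-)}$ replaced by $\Omega^{(3)}+sK$. Then $\ell(s)=\ell_0+s\ell_1+s^2\ell_2+s^4\ell_4$. There is no cubic term, because $K\wedge K$ is the only part of the curvature with two internal legs and $H_{abc}=0$. By Eqs.~(\ref{transgression}) and (\ref{lemma}),
\begin{equation}
\ell'(1)=4\langle D_MK_N,R^{MN}\rangle+2H^{MNP}\langle K_M,R_{NP}\rangle=4\Div\langle K_N,R^{\mu N}\rangle\,.
\end{equation}
This relation eliminates $\ell_2$:
\begin{equation}\label{virial}
\ell=\ell_0+\tfrac12\ell_1-\ell_4+2\Div\langle K_N,R^{\mu N}\rangle\,.
\end{equation}
The remaining coefficients are
\begin{equation}
\ell_0=\langle F^{(3)}_{\mu\nu},F^{(3)\mu\nu}\rangle,\qquad
\ell_1=2(f+h)^{a\,\mu\nu}\langle\Phi_a,F^{(3)}_{\mu\nu}\rangle,\qquad
\ell_4=\langle[\Phi_a,\Phi_b],[\Phi^a,\Phi^b]\rangle\,,
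\end{equation}
where $\mu\nu$ are now form indices. We abbreviate
\begin{equation}
A_1=Z^{\bar a\bar b}\cdot W_{\bar a\bar b}\,,\qquad A_2=Z^{\bar a\bar b}\cdot W_{\bar b\bar a}\,,\qquad A_3=[Z^{\bar a\bar b}][W_{\bar a\bar b}]\,,
\end{equation}
and define $B_{1,2,3}$ in the same way with $W$ replaced by $Z$. The components in Appendix~\ref{app:conn} give
\begin{equation}\label{pieces}
\begin{aligned}
\ell_0={}&4|\mathcal G+U|^2+4|\cD w|^2+4[Y]^2+2(B_1-B_2)+4(A_1-A_2)+2[W]^2-2W\cdot W\,,\\
\tfrac12\ell_1={}&-8(\mathcal G+U)\cdot U+8\,\cD w\cdot Y-8[Y]^2\,,\\
\ell_4={}&2[U]^2-2U\cdot U+4[Z][U]-4Z\cdot U+2Z\cdot Z+2B_3-4B_2\\
&+8[Y]^2-4Y\cdot(Y+Y^T)\,,
\end{aligned}
\end{equation}
where $(\cD w)_{\mu\nu}=\cD_\mu w_\nu$. The two terms that contain $\mathcal G$ add up to $4|\nabla\sigma-Z|^2-\Theta^2-4U\cdot U$.

Four terms still contain derivatives. Let $\check A=A+A^T-[A]g$. Eqs.~(\ref{eoms}) imply
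\begin{equation}\label{ibp}
\begin{aligned}
|\nabla\sigma|^2={}&\Div(\nabla_\sigma\sigma-\sigma\Div\sigma)+[U+W]^2-\mathcal R_{\mu\nu}\sigma^\mu\sigma^\nu\,,\\
|\cD w|^2={}&\Div(\cD_ww-w\Div w)+y\cdot(y-y^T)+([Y]-\sigma\cdot w)^2\\
&-\mathcal R\cdot W-A_1+A_2\,,\\
2Z\cdot\nabla\sigma={}&\Div(\check Z\sigma)-4\sigma^\mu Y_{\mu\nu}w^\nu-[Z][U+W]\,,\\
2\,\cD w\cdot Y={}&\Div(\check Yw)+[Y]^2-Y\cdot(Y-Y^T)-2U\cdot W-A_1-A_2+A_3\,.
\end{aligned}
\end{equation}
The first two are Bochner's identity with weight $e^{-2\phi_3}$. In the second we have used $\cD w-(\cD w)^T=y^T-y$ and $\Div w=[Y]-\sigma\cdot w$, and $A_2-A_1$ comes from the curvature of $\cD$. The third follows from the equations for $P$. For the fourth, the equations for $P$ and $u$ give
\begin{equation}
w^\nu(\Div\check Y)_\nu=2U\cdot W+A_1+A_2-A_3+\sigma^\mu(Y-Y^T)_{\mu\nu}w^\nu\,,
\end{equation}
and those for $w$ give $2\,\cD w\cdot Y=\cD w\cdot\check Y+[Y]^2-y\cdot(Y-Y^T)$.

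We now substitute Eqs.~(\ref{pieces}) and (\ref{ibp}) in Eq.~(\ref{virial}). The terms without derivatives are
\begin{equation}
\begin{array}{ll}
\text{quadratic in }Z:&\{Z,Z\}+2(B_1+B_2-B_3)\,,\\[1mm]
\text{bilinear in }Z,W:&-2\{Z,W\}-4(A_1+A_2-A_3)\,,\\[1mm]
\text{quadratic in }W:&2W\cdot W+[W]^2=\{W,W\}+2\{W^{\bar a\bar b},W_{\bar a\bar b}\}\,,\\[1mm]
\text{containing }Y:&4\{Y,Y\}+8\{Y,w\otimes\sigma\}\,,\\[1mm]
\text{all the others}:&-2\{Z-W,n\}-\{n,n\}+4\sigma^2[W]\,.
\end{array}
\end{equation}
By Eq.~(\ref{blocks2}) the first three lines add up to $\{N,N\}+2\{N^{\bar a\bar b},N_{\bar a\bar b}\}$. Since $\sigma^2[W]=\{w\otimes\sigma,w\otimes\sigma\}$, the last two add up to $4\{y,y\}-2\{N,n\}-\{n,n\}$. This proves Eq.~(\ref{quartic}), with
\begin{equation}\label{V}
V^\mu=2\langle K_N,R^{\mu N}\rangle+4\left(\nabla_\sigma\sigma-\sigma\Div\sigma+\cD_ww-w\Div w-\check Z\sigma+\check Yw\right)^\mu\,.
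\end{equation}

\begin{thebibliography}{99}
\small
\bibitem{WGC} N.~Arkani-Hamed, L.~Motl, A.~Nicolis and C.~Vafa, hep-th/0601001; Y.~Kats, L.~Motl and M.~Padi, hep-th/0606100.
\bibitem{CCLOR} P.~A.~Cano, S.~Chimento, R.~Linares, T.~Ort\'in and P.~F.~Ram\'irez, ``$\alpha'$ corrections of Reissner-Nordstr\"om black holes,'' arXiv:1910.14324.
\bibitem{KKcorr} N.~Itzhaki, hep-th/9704096; L.~Aalsma and G.~Shiu, arXiv:2205.06273.
\bibitem{CORZ} P.~A.~Cano, T.~Ort\'in, A.~Ruip\'erez and M.~Zatti, ``Non-supersymmetric black holes with $\alpha'$ corrections,'' arXiv:2111.15579.
\bibitem{Zatti} M.~Zatti, ``$\alpha'$ corrections to 4-dimensional non-extremal stringy black holes,'' arXiv:2308.12879.
\bibitem{twocharge} Y.~Chen, J.~Maldacena and E.~Witten, arXiv:2109.08563; S.~Massai, A.~Ruip\'erez and M.~Zatti, arXiv:2311.03308.
\bibitem{HMPS} P.-J.~Hu, L.~Ma, Y.~Pang and R.~J.~Saskowski, arXiv:2506.20077.
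\bibitem{HPS} P.-J.~Hu, Y.~Pang and R.~J.~Saskowski, ``Four-derivative Kerr and Kerr-Sen at arbitrary spin,'' arXiv:2612.06924.
\bibitem{CY} M.~Cveti\v c and D.~Youm, hep-th/9512127.
\bibitem{CC} D.~D.~K.~Chow and G.~Comp\`ere, arXiv:1310.1925 and arXiv:1404.2602.
\bibitem{EHS} C.~Eloy, O.~Hohm and H.~Samtleben, ``U-duality and $\alpha'$ corrections in three dimensions,'' arXiv:2211.16358.
\bibitem{PS} Y.~Pang and R.~J.~Saskowski, arXiv:2603.21459.
\bibitem{RS} H.~S.~Reall and J.~E.~Santos, arXiv:1901.11535.
\bibitem{CLR} C.~Cheung, J.~Liu and G.~N.~Remmen, arXiv:1801.08546 and arXiv:1903.09156; G.~J.~Loges, T.~Noumi and G.~Shiu, arXiv:1909.01352.
\bibitem{BCP} G.~Bossard, C.~Cosnier-Horeau and B.~Pioline, arXiv:1608.01660.
\bibitem{HSZ} O.~Hohm, A.~Sen and B.~Zwiebach, arXiv:1411.5696.
\bibitem{sigma} P.~Breitenlohner, D.~Maison and G.~W.~Gibbons, Commun.\ Math.\ Phys.\ {\bf 120} (1988) 295; A.~Sen, hep-th/9408083.
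\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, Commun.\ Math.\ Phys.\ {\bf 66} (1979) 291. For fixed-point formulae for supersymmetric higher-derivative actions, see P.~Benetti Genolini, F.~Gaar, J.~P.~Gauntlett and J.~Sparks, arXiv:2604.08656.
\bibitem{Bott} R.~Bott, Michigan Math.\ J.\ {\bf 14} (1967) 231.
\bibitem{CFT} D.~Kutasov, F.~Larsen and R.~G.~Leigh, hep-th/9812027; P.~Kraus and F.~Larsen, hep-th/0508218.
\bibitem{SS} B.~Sahoo and A.~Sen, hep-th/0608182.
\bibitem{GP} G.~Goon and R.~Penco, arXiv:1909.05254.
\bibitem{RL} D.~Rasheed, hep-th/9505038; F.~Larsen, hep-th/9909102.
\bibitem{BdR} E.~A.~Bergshoeff and M.~de Roo, Nucl.\ Phys.\ B {\bf 328} (1989) 439.
\bibitem{MS} J.~Maharana and J.~H.~Schwarz, hep-th/9207016.
\end{thebibliography}

\end{document}
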